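\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\ov}[1]{\overline{#1}}

\title{Proofs of two conjectures on forwarding indices\\ for large graphs of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heydemann et al. (DAM, 1992) asked for the largest edge-forwarding index and the largest vertex-forwarding index of a $k$-connected graph whose order $n$ is large compared with $k$. Fernandez de la Vega and Manoussakis (DAM, 1992) conjectured the upper bounds $\lceil n^2/(2k)\rceil$ and $\lceil (n-k)(n-k-1)/k\rceil$, respectively. We determine both maxima exactly. For $n\ge 1000k^6$, the largest edge-forwarding index is $\lceil\lfloor n^2/2\rfloor/k\rceil$, even among $k$-edge-connected graphs. For $n\ge 180k^5$, the largest vertex-forwarding index is $\lceil (n-k)(n-k-1)/k\rceil$. Thus both conjectures hold for every $k$ and all sufficiently large $n$.
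\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite connected simple graph with vertex set $V$, edge set $E$ and order $n$. A \emph{routing} of $G$ assigns an $x$--$y$ path to each of the $n(n-1)$ ordered pairs $(x,y)$ of distinct vertices. The \emph{load} of an edge is the number of assigned paths that contain it. The \emph{load} of a vertex is the number of assigned paths that have it as an internal vertex. The \emph{edge-forwarding index} $\pi(G)$ is the minimum, over all routings, of the largest load of an edge. The \emph{vertex-forwarding index} $\xi(G)$ is defined in the same way from the loads of the vertices.

These measures of congestion were introduced by Chung, Coffman, Reiman and Simon \cite{CCRS} for vertices and by Heydemann, Meyer and Sotteau \cite{HMS} for edges. Higher connectivity allows the load to be spread out, as the following result shows.

\begin{theorem}\label{ThmOld}
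\textup{(Fernandez de la Vega and Manoussakis \cite{FM})}. If $G$ is a $k$-connected graph of order $n\ge k+2$, then $\pi(G)\le n\lceil\frac{n-k-1}{k}\rceil$ and $\xi(G)\le (n-1)\lceil\frac{n-k-1}{k}\rceil$.
\end{theorem}

Heydemann, Meyer, Opatrn\'y and Sotteau \cite{HMOS} asked for the sharp bounds.

\begin{problem}\label{Prob}
\textup{(Heydemann et al. \cite{HMOS})}. For $k\ge2$ and $n$ large enough compared with $k$, find the best upper bounds on $\pi(G)$ and $\xi(G)$ for $k$-connected graphs $G$ of order $n$.
\end{problem}

They also posed the problem for routings by shortest paths, which we do not consider. The version for $k$-edge-connected graphs is Problem 3.10 in the survey of Xu and Xu \cite{XX}. Two natural examples suggest the answers: a pair of cliques joined by a matching of size $k$, and the complete bipartite graph $K_{k,n-k}$.

\begin{conjecture}\label{ConjEdge}
\textup{(Fernandez de la Vega and Manoussakis \cite{FM})}. If $G$ is a $k$-connected graph of order $n\ge 2k$, then $\pi(G)\le\lceil\frac{n^2}{2k}\rceil$.
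\end{conjecture}

\begin{conjecture}\label{ConjVertex}
\textup{(Fernandez de la Vega and Manoussakis \cite{FM})}. If $G$ is a $k$-connected graph of order $n\ge 2k$, then $\xi(G)\le\lceil\frac{(n-k)(n-k-1)}{k}\rceil$.
\end{conjecture}

Both conjectures are known for $k\le2$ \cite{HMOS,HMS}, and Cai proved that $\pi(G)\le\lfloor n^2/4\rfloor$ for every $2$-edge-connected graph. Zhou et al. verified Conjecture \ref{ConjVertex} for $3$-connected cubic graphs. They also lowered the two bounds of Theorem \ref{ThmOld} by $n-\Delta$ and $n-\Delta-1$, respectively, where $\Delta$ is the maximum degree. See \cite[Section 3]{XX} for these results. To our knowledge they are the best published bounds. For fixed $k\ge3$, the bound on $\pi$ is still about twice the conjectured value.
\vskip 2mm
We solve Problem \ref{Prob}. In Section \ref{SecEdge}, we prove that $\pi(G)\le\lceil\frac1k\lfloor\frac{n^2}{2}\rfloor\rceil$ for every $k$-edge-connected graph of order $n\ge1000k^6$. In Section \ref{SecVertex}, we prove the bound of Conjecture \ref{ConjVertex} for $n\ge180k^5$. Each bound is attained by a $k$-connected graph of every order in its range. The two conjectures are stated for all $n\ge2k$, and we leave them open below these thresholds.

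We close the introduction with notation used in both sections. For $S\subseteq V$, let $\ov S=V\setminus S$, let $\partial S$ be the set of edges between $S$ and $\ov S$, and put $d(S)=|\partial S|$. Let $N(S)$ be the set of vertices of $\ov S$ with a neighbor in $S$. The functions $d(S)$ and $|N(S)|$ are submodular. We call $S$ \emph{connected} if it induces a connected subgraph, and \emph{proper} if $\emptyset\ne S\ne V$. For a function $z$ and a subset $Y$ of its domain, $z(Y)$ denotes $\sum_{y\in Y}z(y)$.

\section{Routings with small edge load}\label{SecEdge}

Fix $k\ge2$ and a $k$-edge-connected graph $G$. A set $S$ is \emph{tight} if $d(S)=k$. Every tight set is connected, since each of its components sends at least $k$ edges to $\ov S$. A function $z\colon E\to\mathbb Z_{\ge0}$ is \emph{even} if $z(\partial\{x\})$ is even for every vertex $x$. A \emph{tour} is an even function $w\colon E\to\{0,1,2\}$ whose support is a connected spanning subgraph. Thus $w(\partial S)\ge2$ for every tour $w$ and every proper set $S$.

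Let $T\subseteq V$ have size $t\ge2$, and write $\|S\|=|S\cap T|$. Given distinct $u,v\in T$, we say that $z$ \emph{carries} $(T,u,v)$ if we can choose two $x$--$y$ paths for every unordered pair $\{x,y\}\subseteq T$ that meets $\{u,v\}$, so that each edge $e$ lies on at most $z(e)$ of the chosen paths.

We build the routing in rounds, each of which serves two vertices $u,v$ and deletes them from $T$. With a suitable choice of $u$ and $v$, a round needs capacity $2(t-1)/k$ on each edge. This number is usually not an even integer, and rounding it up would spoil the bound. We supply the remainder by tours instead, and pay for the tours with capacity saved in the early rounds.

The first lemma is a case of the two-commodity flow theorem of Hu \cite{Hu} and of Rothschild and Whinston \cite{RW}, in the form for two stars due to Dinits; see \cite[Chapter 71]{Sch}. We include a proof by the method of Sakarovitch \cite{Sak}.

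\begin{lemma}\label{lemTwo}
An even function $z$ carries $(T,u,v)$ if the following conditions hold.

\noindent\textup{(a)} $z(\partial S)\ge2(t-1)$ for every set $S$ containing exactly one of $u$ and $v$.

\noindent\textup{(b)} $z(\partial A)\ge4\|\ov A\|$ for every connected set $A$ containing both $u$ and $v$.
\end{lemma}
\begin{proof}
The inequality in (b) holds for every set $A$ containing $u$ and $v$. Indeed, if $u$ and $v$ lie in one component of $G[A]$, apply (b) to that component. Otherwise, apply (a) to their two components to get $z(\partial A)\ge4(t-1)$.

Let $b_1$ equal $2(t-1)$ at $u$ and $-2$ on $T\setminus\{u\}$. Let $b_2$ equal $2(t-2)$ at $v$ and $-2$ on $T\setminus\{u,v\}$. Both functions are zero at all other vertices. The sum $|b_1(S)|+|b_2(S)|$ is unchanged when $S$ is complemented. It equals $2(t-1)$ if $S$ contains exactly one of $u,v$, and $4\|\ov S\|$ if $S$ contains both. Hence it is always at most $z(\partial S)$.

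Replace each edge $e$ by $z(e)$ parallel edges and take an Eulerian orientation. Exactly $z(\partial S)/2$ arcs leave each set $S$. For $b=b_1\pm b_2$, the max-flow min-cut theorem therefore gives a set of arcs whose net outflow at each vertex $x$ is $b(x)/2$. Give these arcs the value $1$ and all other arcs the value $-1$. The resulting function $g_\pm$ has net outflow $b_1\pm b_2$. Now $(g_++g_-)/2$ and $(g_+-g_-)/2$ take values in $\{0,\pm1\}$, have disjoint supports, and have net outflows $b_1$ and $b_2$. Their path decompositions give the required paths.
\end{proof}

The choice of $u$ and $v$ rests on the next inequality.

\begin{lemma}\label{lemCover}
Let $A_1,\ldots,A_m$, where $m\ge2$, be subsets of $V$ with a common vertex. Let $L_j$ be the set of vertices lying in at least $j$ of them, and suppose that each set $P_i=A_i\setminus L_2$ is nonempty.

\noindent\textup{(i)} The $2m-2$ sets $P_1,\ldots,P_m,L_3,\ldots,L_m$ are proper, and every $z\colon E\to\mathbb R_{\ge0}$ satisfies
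\[\sum_{i=1}^m z(\partial A_i)\ge\sum_{i=1}^m z(\partial P_i)+\sum_{j=3}^m z(\partial L_j).\]

\noindent\textup{(ii)} If every $A_i$ is connected and has $d(A_i)\le2k$, then $m\le6k$.
\end{lemma}
\begin{proof}
Let $u$ be a common vertex. For $j\ge2$, the set $L_j$ contains $u$ and is disjoint from every $P_i$. So all the listed sets are proper.

Put $\sigma(x)=\{i\mid x\in A_i\}$, and consider an edge $xy$ with $|\sigma(x)|\le|\sigma(y)|$. The left side counts it $|\sigma(x)\triangle\sigma(y)|$ times. If $|\sigma(y)|\le1$, the right side counts it equally often. If $|\sigma(y)|\ge2$, the right side counts it $|\sigma(y)|-2$ times when $\sigma(x)=\emptyset$, and $|\sigma(y)|-|\sigma(x)|$ times otherwise. This proves (i).

For (ii), we may assume $m\ge3$. Each $A_i$ contains a path from $u\in L_3$ to $P_i\subseteq\ov{L_3}$. Hence some edge of $\partial L_3$ has its end outside $L_3$ in $A_i$. Such an end lies in at most two of the sets, so $d(L_3)\ge m/2$. By (i), $2km\ge(2m-3)k+m/2$, that is, $m\le6k$.
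\end{proof}

As a first application, every vertex of $T$ has a partner for which condition (b) holds.

\begin{lemma}\label{lemPartner}
Suppose that $z\colon E\to\mathbb R_{\ge0}$ satisfies $z(\partial S)\ge2(t-1)$ for every proper set $S$. Then for every $u\in T$ there is a vertex $v\in T\setminus\{u\}$ such that $z(\partial A)\ge4\|\ov A\|$ whenever $u,v\in A$.
\end{lemma}
\begin{proof}
Otherwise $T$ is covered by sets $A$ with $u\in A$ and $z(\partial A)<4\|\ov A\|$. Take a minimal cover $A_1,\ldots,A_m$ by such sets. Each of them misses a vertex of $T$, so $m\ge2$, and minimality makes every $P_i$ nonempty. The vertex $u$ lies in all the sets, and every other vertex of $T$ lies outside at most $m-1$ of them. Lemma \ref{lemCover} (i) now gives the contradiction
\[(2m-2)\cdot2(t-1)\le\sum_{i=1}^m z(\partial A_i)<4\sum_{i=1}^m\|\ov{A_i}\|\le4(m-1)(t-1).\qedhere\]
\end{proof}

For distinct vertices $u$ and $v$, let $F(u,v)$ be the union of the sets $\partial S$ over all tight sets $S$ with $u\in S$ and $v\notin S$. We next find tours that use these edges evenly. The proof combines the acyclic structure of minimum $u$--$v$ cuts \cite{PQ} with the decomposition argument of Baum and Trotter \cite{BT}.

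\begin{lemma}\label{lemTours}
For all distinct $u,v\in V$ and every integer $r\ge0$, there are $r$ tours whose sum is at most $\lceil2r/k\rceil$ on every edge of $F(u,v)$.
\end{lemma}
\begin{proof}
Put $F=F(u,v)$. If $F=\emptyset$, use a doubled spanning tree $r$ times. Assume that $F\ne\emptyset$ and $r\ge1$, and take $k$ edge-disjoint paths directed from $u$ to $v$. If $S$ is tight, $u\in S$ and $v\notin S$, then each path uses exactly one edge of $\partial S$, and does so outwards. Hence the paths cover $F$ and direct its edges.

Contract every component of $G-F$ to a node. This gives a digraph $H$ with arc set $F$. Every arc leaves some tight set that no arc enters, so $H$ is acyclic. The $k$ paths partition $F$ into directed paths from the node containing $u$ to the node containing $v$. Every other node, which we call \emph{inner}, is incident with at least $k$ arcs, half of them entering. Therefore the constant function $2r/k$ is a flow of value $2r$ in $H$, with throughput at least $r$ at every inner node.

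A flow of integral value can be changed into an integral flow of the same value by rounding each arc value and each throughput up or down. This is the integrality theorem for flows, applied after splitting the nodes. We obtain an integral flow $y\le\lceil2r/k\rceil$ of value $2r$ with all throughputs at least $r$. Round $y/r$ in the same way to get an integral flow $y_1\le y$ of value $2$ with all throughputs at least $1$. If $y$ has throughput $\theta$ at an inner node, then $y-y_1$ has throughput at least $\theta-\lceil\theta/r\rceil\ge r-1$ there. By induction, $y=y_1+\cdots+y_r$, where each $y_i$ is the sum of two source--sink paths that together visit every node of $H$.

It remains to extend $y_i$ to a tour. In each component of $G-F$, an even number of vertices have odd $y_i$-degree. So a spanning tree of that component has a subgraph $J$ whose vertices of odd degree are exactly these vertices. Give the value $1$ to the edges of $J$, the value $2$ to the other tree edges, and the value $0$ to all remaining edges of the component. The result is a tour that agrees with $y_i$ on $F$.
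\end{proof}

These tours may overuse the edges outside $F(u,v)$, so we need rounds that save capacity on those edges. Two sets $S,S'$ \emph{cross} if all four sets $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $\ov{S\cup S'}$ are nonempty. We use the following description of crossing minimum cuts; see also \cite{Fle}.

\begin{theorem}\label{ThmCircular}
\textup{(Bixby \cite{Bix}; Dinits et al. \cite{DKL})}. Suppose that a tight set $Q$ crosses another tight set. Then $V$ has a partition into at least four cyclically ordered parts with the following properties. Consecutive parts are joined by exactly $k/2$ edges, and no other parts are joined. The set $Q$ is a union of consecutive parts. For every tight set $S$, either $S$ is a union of consecutive parts, or one of $S,\ov S$ lies inside a single part.
\end{theorem}

\begin{lemma}\label{lemGoodPair}
Let $t\ge500k^6$ and $p=\lfloor\frac{t-1}{k}\rfloor-2k$. There are distinct $u,v\in T$ such that every connected set $A$ containing $u$ and $v$ has one of the following properties.

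\noindent\textup{(i)} $p\,d(A)\ge2\|\ov A\|$.

\noindent\textup{(ii)} $\partial A\subseteq F(u,v)$ and $2\|\ov A\|\le t-1$.
\end{lemma}
\begin{proof}
Put $a=t-kp$ and $h=110k^4$. Then
\begin{equation}\label{eqPar}
0<a\le3k^2\quad\text{and}\quad p\ge500k^5-3k\ge 2a+4kh.
\end{equation}
Call a nonempty connected set $A$ \emph{deficient} if $p\,d(A)<2\|\ov A\|$. Such a set is proper. Since $p(2k+1)=2t-2a+p\ge2t$ and $pk=t-a$, every deficient set satisfies
\begin{equation}\label{eqDef}
d(A)\le2k\quad\text{and}\quad\|\ov A\|>\frac{t-a}{2}\ge h.
\end{equation}

Call $u\in T$ \emph{blocked} if the deficient sets containing $u$ cover $T$. If some $u\in T$ is not blocked, then there is a vertex $v\in T\setminus\{u\}$ that lies in no deficient set with $u$, and (i) always holds for this pair.

Suppose that $u$ is blocked. Take a minimal cover $A_1,\ldots,A_m$ of $T$ by deficient sets containing $u$, and use the notation of Lemma \ref{lemCover}. That lemma and \eqref{eqDef} give $2\le m\le6k$ and $\sum_i d(A_i)=(2m-2)k+g$ for some integer $g\ge0$. Summing the deficiency inequalities, we get
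\[(2m-2)(t-a)+pg<2\sum_{i=1}^m\|\ov{A_i}\|\le2(m-1)t-2\|L_2\|.\]
Thus $pg+2\|L_2\|<2(m-1)a<36k^3$. As $p>36k^3$, we have $g=0$. By Lemma \ref{lemCover} (i),
\begin{equation}\label{eqBlocked}
\text{every }P_i\text{ is tight, and }\|L_2\|<18k^3.
\end{equation}

Call a tight set $S$ \emph{wide} if $\|S\|\ge h$ and $\|\ov S\|\ge h$. There are three cases.

\vskip 2mm
\noindent\textbf{Case 1.} No set is wide.

Suppose that some $u\in T$ is blocked. By \eqref{eqDef}, $\|\ov{P_i}\|\ge h$ for every $i$. Since $P_i$ is tight but not wide, $\|P_i\|<h$. The sets $L_2,P_1,\ldots,P_m$ cover $T$, so $t<18k^3+6kh<500k^6$, a contradiction.

\vskip 2mm
\noindent\textbf{Case 2.} Some wide set $Q$ crosses no tight set.

We may assume that $\|Q\|\le t/2$. Call a connected set $B$ a \emph{collar} if $\ov Q\subseteq B$, $d(B)\le2k$ and $\|B\cap Q\|<18k^3$. Take a minimal family of collars covering those vertices of $Q\cap T$ that lie in some collar. By Lemma \ref{lemCover} (ii), it has at most $6k$ members. Since $6k\cdot18k^3<h\le\|Q\|$, some $u\in Q\cap T$ lies in no collar.

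Suppose that $u$ is blocked. By \eqref{eqBlocked}, $\|L_2\|<\|\ov Q\|$, so some $P_i$ meets $\ov Q$. Also $u\in Q\setminus P_i$. The tight set $P_i$ does not cross $Q$, so either $P_i\cap Q=\emptyset$ or $\ov Q\subseteq P_i$. In the first case, $A_i\cap Q\subseteq L_2$. In the second case, \eqref{eqDef} gives $\|A_i\cap Q\|=\|A_i\|-\|\ov Q\|<a/2$. In both cases $\|A_i\cap Q\|<18k^3$.

The sets $A_i$ and $\ov Q$ are connected and intersect, so $B=A_i\cup\ov Q$ is connected. By submodularity,
\[d(B)\le d(A_i)+d(\ov Q)-d(A_i\cap\ov Q)\le d(A_i)\le2k.\]
Hence $B$ is a collar containing $u$. This contradiction shows that $u$ is not blocked.

\vskip 2mm
\noindent\textbf{Case 3.} There is a wide set $Q$, and every wide set crosses some tight set.

Apply Theorem \ref{ThmCircular} to $Q$. Each part $X$ is tight and crosses no tight set, so it is not wide. Its complement contains $Q$ or $\ov Q$, and therefore $\|X\|<h$.

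Take any $u\in T$, and choose $v$ by Lemma \ref{lemPartner} with the constant function $z=2(t-1)/k$. Then
\begin{equation}\label{eqHalf}
2\|\ov S\|\le t-1\quad\text{for every tight set $S$ containing $u$ and $v$.}
\end{equation}
In particular, $u$ and $v$ lie in different parts. These two parts divide the cyclic order into two arcs. Cutting each arc between any two consecutive parts gives a tight set that separates $u$ from $v$. So every edge between two parts belongs to $F(u,v)$.

Let $A$ be a deficient set containing $u$ and $v$. We show that it satisfies (ii). The parts meeting $A$ are consecutive, so their union is either $V$ or a tight set. By \eqref{eqHalf}, this union misses at most $(t-1)/2$ vertices of $T$. The parts are connected, so each part that meets both $A$ and $\ov A$ contains an edge of $\partial A$. There are at most $2k$ such parts, which gives $2\|\ov A\|\le t-1+4kh$.

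If $d(A)\ge k+1$, then \eqref{eqPar} gives $p\,d(A)\ge t-a+p\ge t+4kh$, contrary to deficiency. Thus $A$ is tight, and $2\|\ov A\|\le t-1$ by \eqref{eqHalf}. Consequently $\|A\|\ge h$, while $\|\ov A\|\ge h$ by \eqref{eqDef}. Neither $A$ nor $\ov A$ fits inside one part. So $A$ is a union of consecutive parts, and $\partial A\subseteq F(u,v)$.
\end{proof}

The pair just found gives the saving we need. Let $\chi_{u,v}$ be the indicator function of $E\setminus F(u,v)$.

\begin{lemma}\label{lemSaving}
Let $T,u,v$ be as in Lemma \ref{lemGoodPair}, and write $t-1=qk+\rho$ with $0\le\rho<k$. If $W$ is the sum of any $\rho$ tours, then $z=2q+W-4k\chi_{u,v}$ carries $(T,u,v)$.
\end{lemma}
\begin{proof}
The function $z$ is even, and $z\ge2q-4k=2p$ on every edge. If $S$ is proper and $\partial S\subseteq F(u,v)$, then
\begin{equation}\label{eqFull}
z(\partial S)\ge2qk+2\rho=2(t-1).
\end{equation}
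We check the conditions of Lemma \ref{lemTwo}. Let $S$ contain exactly one of $u,v$. If $S$ is tight, then \eqref{eqFull} applies. Otherwise $z(\partial S)\ge2p(k+1)\ge2t$ by \eqref{eqPar}. This proves (a).

Now let $A\ne V$ be a connected set containing $u$ and $v$. In case (i) of Lemma \ref{lemGoodPair}, we have $z(\partial A)\ge2p\,d(A)\ge4\|\ov A\|$. In case (ii), \eqref{eqFull} gives $z(\partial A)\ge2(t-1)\ge4\|\ov A\|$. This proves (b).
\end{proof}

We can now combine the rounds into one routing.

\begin{theorem}\label{ThmEdge}
Let $k\ge2$ and $n\ge1000k^6$. Every $k$-edge-connected graph $G$ of order $n$ satisfies
\[\pi(G)\le\left\lceil\frac1k\left\lfloor\frac{n^2}{2}\right\rfloor\right\rceil,\]
and equality holds for some $k$-connected graph of order $n$.
\end{theorem}
\begin{proof}
Let $\ell=\lfloor n/2\rfloor$ and $\ell'=\lceil\ell/2\rceil$. For $1\le i\le\ell$, put $t_i=n-2(i-1)$ and write $t_i-1=q_ik+\rho_i$ with $0\le\rho_i<k$. Let $r=\sum_i\rho_i$. Then
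\begin{equation}\label{eqTotal}
2k\sum_{i=1}^{\ell}q_i+2r=2\sum_{i=1}^{\ell}(t_i-1)=\left\lfloor\frac{n^2}{2}\right\rfloor.
\end{equation}
Since $r\le2k\ell'$, we can write $r=r_1+\cdots+r_{\ell'}$ with integers $0\le r_i\le2k$, all but at most one of which belong to $\{0,2k\}$. In particular, $\sum_i\lceil2r_i/k\rceil=\lceil2r/k\rceil$.

We shall choose pairs $u_i,v_i\in T_i$, where $T_1=V$ and $T_{i+1}=T_i\setminus\{u_i,v_i\}$, so that $|T_i|=t_i$. For $i\le\ell'$ we have $t_i\ge n/2\ge500k^6$, and we choose $u_i,v_i$ by Lemma \ref{lemGoodPair}. For each such $i$, take $r_i$ tours from Lemma \ref{lemTours} for the pair $u_i,v_i$, and let $U_i$ be their sum. Off $F(u_i,v_i)$ we have $U_i\le2r_i\le4k$. Hence, on every edge,
\begin{equation}\label{eqPay}
U_i-4k\chi_{u_i,v_i}\le\lceil2r_i/k\rceil.
\end{equation}

Divide these $r$ tours arbitrarily into groups of sizes $\rho_1,\ldots,\rho_\ell$, and let $W_i$ be the sum of the $i$-th group. Define
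\[z_i=\begin{cases}2q_i+W_i-4k\chi_{u_i,v_i}&\text{if }i\le\ell',\\ 2q_i+W_i&\text{if }i>\ell'.\end{cases}\]
For $i\le\ell'$, Lemma \ref{lemSaving} shows that $z_i$ carries $(T_i,u_i,v_i)$. For $i>\ell'$, the function $z_i$ is even and $z_i(\partial S)\ge2q_ik+2\rho_i=2(t_i-1)$ for every proper set $S$. We choose the remaining pairs $u_i,v_i$ one after another by Lemma \ref{lemPartner}. Then $z_i$ carries $(T_i,u_i,v_i)$ by Lemma \ref{lemTwo}.

Every unordered pair of vertices receives two paths in exactly one round. Directing these two paths oppositely gives a routing. Since $\sum_iW_i=\sum_iU_i$, it follows from \eqref{eqPay} and \eqref{eqTotal} that the load of each edge $e$ is at most
\[\sum_{i=1}^{\ell}z_i(e)\le2\sum_{i=1}^{\ell}q_i+\left\lceil\frac{2r}{k}\right\rceil=\left\lceil\frac1k\left\lfloor\frac{n^2}{2}\right\rfloor\right\rceil.\]

Finally, join two disjoint cliques of orders $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ by a matching of size $k$. This graph is $k$-connected. In any routing, at least $2\lfloor n/2\rfloor\lceil n/2\rceil=\lfloor n^2/2\rfloor$ paths use the matching, so the bound is attained.
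\end{proof}

\begin{remark}
The hypothesis on $n$ is needed only to remove the last rounding errors. Using Lemmas \ref{lemTwo} and \ref{lemPartner} with the constant functions $z_i=2\lceil(t_i-1)/k\rceil$ gives $\pi(G)<\frac{n^2}{2k}+n$ for every $k$-edge-connected graph, whatever its order.
\end{remark}

\section{Routings with small vertex load}\label{SecVertex}

For the second conjecture, let $G$ be $k$-connected, where $k\ge2$ and $n\ge180k^5$. Put
\[\beta=\left\lfloor\frac{n}{6k^3}\right\rfloor\ge30k^2.\]
A connected set $D$ is \emph{small} if $|D|\le\beta$ and $|N(D)|=k$. For $s\in V$, let $D_s$ be the union of all small sets containing $s$, and put $X_s=N(D_s)$. Note that $y\in D_s$ if and only if $s\in D_y$. We begin by bounding these sets.

\begin{lemma}\label{lemSmall}
If $D_s\ne\emptyset$, then $D_s$ is connected, $|D_s|\le k\beta$ and $|X_s|=k$.
\end{lemma}
\begin{proof}
Connectedness is clear. Since $(k+1)\beta+k<n$ and $G$ is $k$-connected, every nonempty set $Y$ with $|Y|\le(k+1)\beta$ has $|N(Y)|\ge k$. Submodularity and induction now show that $|N(Y)|=k$ whenever $Y$ is a nonempty union of at most $k+1$ small sets containing $s$.

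Take a minimal family of small sets containing $s$ whose union is $D_s$. It suffices to show that this family has at most $k$ members. Otherwise, let $Y$ be the union of $k+1$ members. Each of the $k$ vertices of $N(Y)$ has a neighbor in one of them. So some $k$ of these members have a union $Y'$ with $N(Y)\subseteq N(Y')$. Both neighborhoods have size $k$, and hence they are equal. As $Y$ is connected and contains $Y'$, this forces $Y'=Y$. One member is then redundant, a contradiction.
\end{proof}

We route the paths from each source separately, using the following standard consequence of the max-flow min-cut theorem.

\begin{lemma}\label{lemSource}
Let $s\in V$, and let $c\colon V\to\mathbb Z_{\ge0}$ satisfy $c(N(D))\ge n-|D|-|N(D)|$ for every connected set $D$ containing $s$. Then we can choose a path from $s$ to every other vertex so that each vertex $y$ is internal to at most $c(y)$ of these paths.
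\end{lemma}
\begin{proof}
Form a network with source $s^+$, a sink, and two nodes $y^-,y^+$ for each $y\ne s$. Add an arc $y^-y^+$ of capacity $c(y)$ and an arc of capacity $1$ from $y^-$ to the sink. Add an arc $x^+y^-$ of infinite capacity whenever $xy\in E$ and $y\ne s$.

Let $Z$ be the source side of a cut of finite capacity. Let $D$ be the component containing $s$ in the subgraph of $G$ induced by $\{y\mid y^+\in Z\}$. Then $y^-\in Z$ for every $y\in(D\cup N(D))\setminus\{s\}$, and $y^+\notin Z$ for every $y\in N(D)$. So the cut has capacity at least $|D|+|N(D)|-1+c(N(D))\ge n-1$. An integral flow of value $n-1$ gives the paths.
\end{proof}

The next lemma treats graphs that resemble $K_{k,n-k}$.

\begin{lemma}\label{lemOneCut}
If there is a set $X$ of $k$ vertices such that $X_s=X$ for more than $(1-\frac1{3k})n$ vertices $s$, then $\xi(G)\le\lceil\frac{(n-k)(n-k-1)}{k}\rceil$.
\end{lemma}
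\begin{proof}
A component of $G-X$ that contains a vertex $s$ with $X_s=X$ equals $D_s$, and so has at most $k\beta\le\frac n{3k}$ vertices. Any other component has fewer than $\frac{n}{3k}$ vertices by hypothesis. In particular, $G-X$ is disconnected. By $k$-connectivity, every vertex of $X$ has a neighbor in every component.

Distribute the $(n-k)(n-k-1)$ ordered pairs of distinct vertices of $\ov X$ as evenly as possible among the vertices of $X$. Route a pair assigned to $x$ inside the union of $\{x\}$ and the components containing its ends. Route a pair with exactly one end in $X$ through the component containing the other end. Route a pair with both ends in $X$ through any one component.

Each vertex of $X$ then has load at most $\lceil(n-k)(n-k-1)/k\rceil$. A vertex in a component $D$ lies only on paths with an end in $D$ or with both ends in $X$. Its load is therefore at most
\[2|D|n+k^2\le\frac{2n^2}{3k}+k^2\le\frac{n^2}{k}-3n\le\frac{(n-k)(n-k-1)}{k}.\qedhere\]
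\end{proof}

In all other graphs, load can be moved away from the vertices that lie in many of the sets $X_s$.

\begin{lemma}\label{lemManyCuts}
If no set of $k$ vertices equals $X_s$ for more than $(1-\frac1{3k})n$ vertices $s$, then $\xi(G)\le\frac{n^2}{k}-3n$.
\end{lemma}
\begin{proof}
Let $I=\{s\mid D_s\ne\emptyset\}$ and $f=\lceil(1-\frac1{3k})\frac nk\rceil$. Consider a nonempty set $I'\subseteq I$, and let $Y=\bigcup_{s\in I'}X_s$. If $|Y|=k$, then all these sets $X_s$ coincide, so $|I'|\le fk$ by hypothesis. If $|Y|\ge k+1$, then $f|Y|\ge n\ge|I'|$. By Hall's theorem, we can choose $x_s\in X_s$ for every $s\in I$ so that no vertex is chosen more than $f$ times.

Put $c_0=\lceil(n-\beta)/k\rceil$. For $s\in V$, define
\[c_s(y)=\begin{cases}c_0+\beta&\text{if }s\in I\text{ and }y\in D_s\cup\{x_s\},\\ c_0&\text{otherwise.}\end{cases}\]
We verify the hypothesis of Lemma \ref{lemSource} for $c_s$. Let $D$ be a connected set containing $s$. We may assume that $D\cup N(D)\ne V$, and hence that $|N(D)|\ge k$. If $|N(D)|\ge k+1$, then $c_s(N(D))\ge(k+1)c_0\ge n$, because $\beta\le\frac n{k+1}$. If $|N(D)|=k$ and $|D|>\beta$, then $c_s(N(D))\ge kc_0\ge n-|D|$. In the remaining case $D$ is small, so $D\subseteq D_s$. Either $D=D_s$ and $x_s\in N(D)$, or $N(D)$ meets the connected set $D_s$. In both situations $c_s(N(D))\ge kc_0+\beta\ge n$.

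Apply Lemma \ref{lemSource} to every source $s$. A vertex $y$ belongs to $D_s$ for exactly $|D_y|\le k\beta$ sources, and it equals $x_s$ for at most $f$ sources. Its load in the resulting routing is thus at most
\begin{align*}
nc_0+\beta(k\beta+f)&\le\frac{n(n-\beta)}{k}+n+\beta\left(\frac{n}{6k^2}+\frac nk-\frac{n}{3k^2}+1\right)\\
&\le\frac{n^2}{k}+2n-\frac{\beta n}{6k^2}\le\frac{n^2}{k}-3n.\qedhere
\end{align*}
\end{proof}

Together, the last two lemmas settle the vertex problem.

\begin{theorem}\label{ThmVertex}
Let $k\ge2$ and $n\ge180k^5$. Every $k$-connected graph $G$ of order $n$ satisfies
\[\xi(G)\le\left\lceil\frac{(n-k)(n-k-1)}{k}\right\rceil,\]
and equality holds for $K_{k,n-k}$.
\end{theorem}
\begin{proof}
Since $(n-k)(n-k-1)\ge n^2-3kn$, the bound follows from Lemmas \ref{lemOneCut} and \ref{lemManyCuts}. In $K_{k,n-k}$, each of the $(n-k)(n-k-1)$ paths with both ends in the larger class has an internal vertex in the class of size $k$. This gives equality.
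\end{proof}

\begin{remark}
The thresholds $1000k^6$ and $180k^5$ were chosen to keep the estimates simple. Lemmas \ref{lemGoodPair} and \ref{lemManyCuts} both need $n$ to be much larger than $k$, so these proofs do not reach the full range $n\ge2k$ of Conjectures \ref{ConjEdge} and \ref{ConjVertex}.
\end{remark}

\end{document}
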